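\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Inverse transmission eigenvalue problem]{On the inverse transmission
eigenvalue problem with a refractive index of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the uniqueness theorems of Liu, Lyu,
Wei and Yang for a radial, piecewise $W_2^1$ refractive index $\rho$ in a ball
of radius $b$. The special transmission eigenvalues determine $\rho$ when
$\int_0^b\sqrt{\rho}\,dr<b$, and they do so with one further datum when
$\int_0^b\sqrt{\rho}\,dr=b$. The proof rests on one elementary estimate and two
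applications of Liouville's theorem, and it works for every index of bounded
variation that is bounded away from zero. The theorem on the mixed problem
with the ``almost real subspectrum'' is then obtained from Jensen's formula.
\end{abstract}

\maketitle

\section{Introduction}

Let a medium with refractive index $\rho$ occupy a bounded domain $\Omega$.
The interior transmission problem of scattering theory, which goes back to
Kirsch \cite{kir} and Colton--Monk \cite{cm}, asks for the values of $\lambda$
at which
\[
\Delta w+\lambda\rho w=0,\quad \Delta v+\lambda v=0\ \text{ in }\Omega,\qquad
w=v,\quad \partial_\nu w=\partial_\nu v\ \text{ on }\partial\Omega
\]
has a nontrivial solution. Take $\Omega$ to be the ball of radius $b$ in
$\mathbb R^3$, and let $\rho$, $w$, $v$ be radial. Writing $\lambda=k^2$, one
arrives at the problem $Q(\rho)$:
\begin{equation}\label{Q}
-u''=\lambda\rho(r)u,\quad 0<r<b,\qquad
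u(0)=0=u'(b)\frac{\sin kb}{k}-u(b)\cos kb .
\end{equation}
Its eigenvalues are the \emph{special transmission eigenvalues}. How much they
say about $\rho$ depends on the travel time $a$, where
\[
x(r)=\int_0^r\sqrt{\rho(t)}\,dt,\qquad a=x(b).
\]

For smooth $\rho$, McLaughlin--Polyakov \cite{mp} proved uniqueness from an
almost real part of the spectrum and partial knowledge of $\rho$.
Aktosun--Gintides--Papanicolaou \cite{agp} proved that the whole spectrum
suffices if $a<b$, and that one more constant suffices if $a=b$; see also
\cite{ap,cl}. Discontinuous, piecewise $C^2$ indices are studied in
\cite{gp,bdjz}, and \cite{bdjz} contains an example of non-uniqueness with
$a>b$. Liu--Lyu--Wei--Yang \cite{llwy} treated the indices with
\begin{equation}\label{W}
\rho\in W_2^1\bigl((0,b_1)\cup(b_1,b)\bigr),\quad \inf\rho>0,\quad
\rho(b_1+)=b_2\,\rho(b_1-),\quad b_2\neq1 .
\end{equation}
They pass to a Sturm--Liouville equation with a distributional potential and a
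jump, construct transformation operators for it, and apply the method of
spectral mappings. One can replace part of this work by Krein's uniqueness
theorem for strings, but that theorem is itself deep; see \cite{dm}.

Here we prove the three uniqueness theorems for $Q(\rho)$ in \cite{llwy}
(Theorems 5.4, 5.5 and 6.6 there) without transforming the equation and without
quoting any result of inverse spectral theory. We work in the class
\[
\R=\{\rho:\ \rho\text{ has bounded variation on }[0,b],\ \inf\rho>0\},
\]
which contains \eqref{W} and allows infinitely many jumps. Functions that
agree almost everywhere are identified. The idea is to compare two media at
points $r$ and $s$ which have the same travel time to the boundary. If the
boundary data agree, a certain odd entire function is bounded, and hence zero.
Its derivative at $k=0$ is $2i(r-s)$, so the travel times agree everywhere.
The location and size of the jumps never have to be found.

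Several ingredients have earlier sources. Recovering the Jost function from its
odd part is the idea of Aktosun--Papanicolaou \cite{ap}, who solve a
Riemann--Hilbert problem for smooth $\rho$. The entire function in Section 3 is
modelled on Bennewitz's proof of the Borg--Marchenko theorem \cite{ben}, and
the value $\lambda=0$ is used to identify a change of variable in \cite{ben2}.
Bounds in terms of the total variation, uniform in the frequency, are familiar
for strings and for the Helmholtz equation \cite{cz,gs}. Counting zeros by
Jensen's formula is a standard device in mixed problems; see \cite{hor}. Our
contribution is to combine these so that a bound up to constant factors
replaces the asymptotic theory of the equation.

Section 2 contains that bound. Section 3 shows that the Weyl--Titchmarsh
function determines $\rho$. Section 4 proves the main theorems, for $a<b$ and
$a=b$. Section 5, on which the earlier sections do not depend, deals with the
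mixed problem.

\section{Estimates of solutions}

Solutions are understood to have an absolutely continuous derivative. The
letter $C$ denotes positive constants that do not depend on $r$ or $k$.

\begin{lemma}\label{est}
Let $\rho\in\R$ and $\im k\ge0$. Let $-y''=k^2\rho y$ on $[0,b]$, with
$\im\bigl(ky(0)\overline{y'(0)}\bigr)\ge0$. Then $N=|y'-iky|$ satisfies
$|y'|\le N$, $|ky|\le N$, and
\begin{equation}\label{two}
C^{-1}N(0)\,e^{x(r)\im k}\le N(r)\le C\,N(0)\,e^{x(r)\im k},
\qquad 0\le r\le b,
\end{equation}
where $C$ depends only on $\rho$.
\end{lemma}

\begin{proof}
The function $J=\im(ky\overline{y'})$ has derivative
$(|y'|^2+\rho|ky|^2)\im k\ge0$, so $J\ge0$ on $[0,b]$. For $p>0$ put
$N_p=|y'-ikpy|$. Then
\[
N_p^2=|y'|^2+2pJ+p^2|ky|^2 ,
\]
and all three terms are nonnegative. This gives $|y'|,|ky|\le N_1=N$, and also
\begin{equation}\label{switch}
N_p\le e^{|\log p-\log q|}N_q,\qquad p,q>0 .
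\end{equation}

Suppose first that $\rho$ is a step function. On a layer where $\sqrt\rho=p$
we have $(y'-ikpy)'=-ikp\,(y'-ikpy)$, so over a distance $h$ the function $N_p$
is multiplied by exactly $e^{ph\im k}$. Use \eqref{switch} to change the
subscript at $0$, at each interface, and at $r$. This proves \eqref{two} with
$\log C=\frac12\Var\log\rho+\sup|\log\rho|$.

For general $\rho$, divide $[0,b]$ into $j$ equal intervals and replace $\rho$
on each by its value at the left endpoint. This does not increase $C$, and the
step functions tend to $\rho$ in $L^1$ as $j\to\infty$. For fixed $k$, the
solutions with the initial data of $y$ tend to $y$ in $C^1$ by Gronwall's
inequality. So \eqref{two} passes to the limit.
\end{proof}

Let $u(r,\lambda)$ and $\varphi(r,k)$ solve $-y''=k^2\rho y$ with
\[
u(0)=0,\quad u'(0)=1,\qquad \varphi(b)=1,\quad \varphi'(b)=ik,
\]
and set $E(k)=u'(b,k^2)-iku(b,k^2)$. These functions are entire in $\lambda$
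and $k$ respectively, and
\begin{equation}\label{zero}
u(r,0)=r,\qquad \varphi(r,0)=1,\qquad E(0)=1 .
\end{equation}
Apply Lemma \ref{est} to $u$, and to $\varphi(b-r,k)$ with the index
$\rho(b-r)$. In the second case $J(0)=|k|^2$ and $N(0)=2|k|$. For $\im k\ge0$
we obtain
\begin{gather}
|ku(r,k^2)|\le Ce^{x(r)\im k},\qquad
|\varphi(r,k)|\le Ce^{(a-x(r))\im k},\label{up}\\
C^{-1}e^{a\im k}\le|E(k)|\le Ce^{a\im k}.\label{E}
\end{gather}

\section{The Weyl--Titchmarsh function}

From now on a tilde marks the objects belonging to a second index
$\tilde\rho\in\R$ on the same interval. The Weyl--Titchmarsh functions
$-u'(b,\lambda)/u(b,\lambda)$ of the two indices coincide exactly when
\begin{equation}\label{H}
H(\lambda):=(u\tilde u'-u'\tilde u)(b,\lambda)
=\lambda\int_0^b(\rho-\tilde\rho)\,u\tilde u\,dr
\end{equation}
vanishes identically. The second equality is Green's formula. Multiplying out
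also gives
\begin{equation}\label{HE}
2ikH(k^2)=E(-k)\tilde E(k)-E(k)\tilde E(-k).
\end{equation}
The following is a special case of Krein's theorem. We prove it directly.

\begin{theorem}\label{weyl}
If $\rho,\tilde\rho\in\R$ and $H\equiv0$, then $\rho=\tilde\rho$.
\end{theorem}

\begin{proof}
Fix $T\in[0,\min\{a,\tilde a\}]$, and define $r,s\in[0,b]$ by
$a-x(r)=T=\tilde a-\tilde x(s)$. Consider the odd entire function
\[
P(k)=\varphi(r,k)\tilde\varphi(s,-k)-\varphi(r,-k)\tilde\varphi(s,k).
\]
Let $\im k\ge0$, so that $E(k)\ne0$. Comparing Cauchy data at $b$ shows that
\[
\varphi(\cdot,-k)=\frac{E(-k)}{E(k)}\,\varphi(\cdot,k)
-\frac{2ik\,u(\cdot,k^2)}{E(k)},
\]
and likewise for $\tilde\rho$. By \eqref{HE}, the ratio $E(-k)/E(k)$ is the
same for both indices. It therefore cancels on substitution, leaving
\begin{equation}\label{P}
P(k)=2ik\left(\frac{u(r,k^2)}{E(k)}\,\tilde\varphi(s,k)
-\frac{\tilde u(s,k^2)}{\tilde E(k)}\,\varphi(r,k)\right).
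\end{equation}
By \eqref{up} and \eqref{E}, $|ku(r,k^2)/E(k)|\le Ce^{-T\im k}$ and
$|\tilde\varphi(s,k)|\le Ce^{T\im k}$, and the second term is estimated in the
same way. Thus $P$ is bounded in the closed upper half-plane. Being odd, it is
bounded in $\mathbb C$, and $P\equiv0$ by Liouville's theorem.

Divide \eqref{P} by $2ik$ and let $k\to0$. By \eqref{zero} we get $r=s$. For
$T=\min\{a,\tilde a\}$ one of $r,s$ is $0$, hence both are, and $a=\tilde a$.
Letting $T$ vary now gives $x\equiv\tilde x$. Differentiation yields
$\rho=\tilde\rho$.
\end{proof}

\section{Inverse problems from the whole spectrum}

Put $v(r,\lambda)=\sin(kr)/k$. The eigenvalues of $Q(\rho)$, always counted
with multiplicity, are the zeros of
\[
D(\lambda)=(u'v-uv')(b,\lambda).
\]
Note that $D(0)=0$ by \eqref{zero}. If $\tilde\rho\equiv1$ then $H=-D$. So by
Theorem \ref{weyl}, $D\equiv0$ only for $\rho\equiv1$, a trivial case that we
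leave aside. By Lemma \ref{est}, $D$ has order at most $1/2$, and Hadamard's
theorem gives
\[
D(\lambda)=\gamma\lambda^{\ell}\prod_{\lambda_j\ne0}(1-\lambda/\lambda_j),
\qquad\gamma\ne0 .
\]
Hence two problems with the same eigenvalues satisfy $\tilde D=cD$, where
$c=\tilde\gamma/\gamma$. The Jost function $f(k)=e^{ikb}E(k)$ satisfies
\begin{equation}\label{f}
\begin{gathered}
f(k)-f(-k)=2ikD(k^2),\qquad f(0)=1,\\
|f(k)|\le Ce^{(a-b)\im k}\quad(\im k\ge0).
\end{gathered}
\end{equation}

\begin{lemma}\label{jost}
Let $\rho,\tilde\rho\in\R$ have the same special transmission eigenvalues, and
let $a,\tilde a\le b$. Then $\tilde f-cf\equiv1-c$ and $H=(c-1)D$.
\end{lemma}

\begin{proof}
By \eqref{f}, the entire function $\tilde f-cf$ is even and is bounded in the
closed upper half-plane. It is therefore equal to its value $1-c$ at the
origin. Then \eqref{HE} gives
\[
2ikH(k^2)=f(-k)\tilde f(k)-f(k)\tilde f(-k)=(c-1)\bigl(f(k)-f(-k)\bigr).
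\qedhere
\]
\end{proof}

In view of Theorem \ref{weyl}, it only remains to show that $c=1$. As in
\cite{llwy}, the hypotheses below are imposed on both indices.

\begin{theorem}\label{less}
Let $\rho,\tilde\rho\in\R$ and $a,\tilde a<b$. If the special transmission
eigenvalues of $\rho$ and $\tilde\rho$ coincide, then $\rho=\tilde\rho$.
\end{theorem}

\begin{proof}
By \eqref{f}, $f(i\tau)$ and $\tilde f(i\tau)$ tend to $0$ as
$\tau\to+\infty$. Lemma \ref{jost} gives $c=1$ and $H\equiv0$, and Theorem
\ref{weyl} applies.
\end{proof}

\begin{theorem}\label{equal}
Let $\rho,\tilde\rho\in\R$ have the same special transmission eigenvalues, and
let $a=\tilde a=b$. Then $\rho=\tilde\rho$ under either of the conditions
\begin{enumerate}
\item[(i)] $\gamma=\tilde\gamma$;
\item[(ii)] for some $\alpha\ge0$, the quotients $(\rho(r)-1)/(b-r)^\alpha$
and $(\tilde\rho(r)-1)/(b-r)^\alpha$ have a common finite limit $\kappa\ne0$
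as $r\uparrow b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) says that $c=1$. Assume (ii), and take $k=i\tau$ with
$\tau\ge2/b$. Let $U,\tilde U,V$ be the functions $u,\tilde u,v$ multiplied by
$\tau e^{-\tau b}$. By \eqref{H}, the identity $H=(c-1)D$ reads
\begin{equation}\label{green}
\int_0^b(\rho-\tilde\rho)\,U\tilde U\,dr=(1-c)\int_0^b(\rho-1)\,UV\,dr .
\end{equation}
Let $\nu>0$ be a lower bound for $\sqrt\rho$, $\sqrt{\tilde\rho}$ and $1$.
Since $a=\tilde a=b$, \eqref{up} gives
\[
0\le U,\tilde U,V\le Ce^{-\nu\tau(b-r)} .
\]
As $\rho-\tilde\rho$ is bounded and is $o((b-r)^\alpha)$, the left side of
\eqref{green} is $o(\tau^{-\alpha-1})$ as $\tau\to\infty$.

The function $u$ is convex, so by \eqref{two}
\[
\tau u(r)\ge(\tau u+u')(r-1/\tau)\ge C^{-1}e^{\tau x(r-1/\tau)},
\qquad r\ge1/\tau .
\]
Hence $U\ge C^{-1}$ on $[b-1/\tau,b]$, and the same holds for $V$. Choose
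$\varepsilon>0$ such that $(\rho-1)/\kappa\ge\frac12(b-r)^\alpha$ on
$(b-\varepsilon,b)$. For large $\tau$,
\[
\frac1\kappa\int_0^b(\rho-1)\,UV\,dr
\ge C^{-1}\tau^{-\alpha-1}-Ce^{-2\nu\varepsilon\tau}.
\]
So \eqref{green} forces $c=1$. In both cases $H\equiv0$, and Theorem
\ref{weyl} applies.
\end{proof}

\begin{remark}
Theorem \ref{less} contains \cite[Theorem 5.4]{llwy}, and Theorem \ref{equal}
contains the three cases of \cite[Theorem 5.5]{llwy}. The first case there is
(i). The second, where $\rho(b)\ne1$ is known, is (ii) with $\alpha=0$. In the
third, $\rho$ is $C^m$ near $b$, and the first derivative of $\rho-1$ that does
not vanish at $b$ is the known number $\rho^{(m)}(b)$. This is (ii) with
$\alpha=m$ and $\kappa=(-1)^m\rho^{(m)}(b)/m!$.
\end{remark}

\section{Inverse problems from an almost real subspectrum}

In a sequence of \emph{common eigenvalues}, no number may occur more often
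than its multiplicity for either problem.

\begin{lemma}\label{count}
Let $\rho,\tilde\rho\in\R$ agree on $(A,b)$, where $0<A\le b$, and let
$x(A)+\tilde x(A)\le L$. Suppose that $|\rho-\tilde\rho|\le C(A-r)^\alpha$ on
$(0,A)$ for some $\alpha\ge0$. Let $\{\mu_m\}_{m\ge1}$ be common eigenvalues
with $|\mu_m|^{1/2}\le(m+\delta_m)\pi/L$ for large $m$, where
\[
\liminf_{M\to\infty}\frac1{\log M}\sum_{m=1}^M\frac{\delta_m}{m}<\frac\alpha2 .
\]
Then $\rho=\tilde\rho$.
\end{lemma}

\begin{proof}
By Theorem \ref{weyl} it is enough to rule out $H\not\equiv0$. At $r=b$ we have
\[
vH=u\tilde D-\tilde uD,\qquad v'H=u'\tilde D-\tilde u'D,
\]
and $v,v'$ have no common zero. So the $\mu_m$ are zeros of $H$, with
multiplicity. For $r\le A$ we have $x(r)+\tilde x(r)\le L-\nu(A-r)$ with some
$\nu>0$. Hence \eqref{H} and \eqref{up} give
\[
|H(k^2)|\le C(\im k)^{-1-\alpha}e^{L\im k},\qquad \im k>0 .
\]
Let $I_M$ be the mean of $\log|H|$ over the circle $|\lambda|=(M\pi/L)^2$.
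There $\im k=(M\pi/L)\sin t$ with $0\le t\le\pi$. The mean of $\sin t$ is
$2/\pi$, and $\log\sin t$ is integrable, so
\[
I_M\le2M-(1+\alpha)\log M+O(1).
\]
On the other hand, if $H\not\equiv0$, the formulas of Jensen and Stirling give
\begin{align*}
I_M&\ge\sum_{m=1}^M\log\frac{(M\pi/L)^2}{\max\{1,|\mu_m|\}}-O(1)
\ge2\sum_{m=1}^M\Bigl(\log\frac Mm-\frac{\delta_m}m\Bigr)-O(1)\\
&=2M-\log M-2\sum_{m=1}^M\frac{\delta_m}m-O(1).
\end{align*}
The two bounds contradict the hypothesis on $\delta_m$.
\end{proof}

Now let $a\ne b$ and $L=|a-b|$. A sequence $\{\mu_m\}_{m\ge1}$ of eigenvalues
is an \emph{almost real subspectrum} if, for all large $m$,
\[
\mu_m>0,\qquad \sqrt{\mu_m}=(m+\delta_m)\pi/L,\qquad|\delta_m|<1/2 .
\]
The next lemma shows that such sequences exist. Apart from that, it is needed
only for case (c) of Theorem \ref{mixed}.

\begin{lemma}\label{phase}
Let $\rho$ satisfy \eqref{W}, with $\rho(b)=1$ and $a\ne b$. Then $Q(\rho)$
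has an almost real subspectrum consisting of positive numbers. If moreover
$d:=x(b_1)\le a-b$, then every almost real subspectrum satisfies
$\sum_{m\le M}\delta_m/m=o(\log M)$.
\end{lemma}

\begin{proof}
For $k\ge0$ write $u'+ik\sqrt\rho\,u=Re^{i\theta}$, with $R>0$ and
$\theta(0)=0$. This Pr\"ufer angle obeys
\[
\theta'=k\sqrt\rho+g\sin2\theta\quad(r\ne b_1),\qquad
\theta(b_1+)=\theta(b_1-)+\omega(\theta(b_1-)),
\]
where
\[
g=\frac{\rho'}{4\rho}\in L^1,\qquad \omega(t)=\arg(1+\eta e^{-2it}),\qquad
\eta=\frac{1-\sqrt{b_2}}{1+\sqrt{b_2}} .
\]
Since $|\eta|<1$, the function $\omega$ is smooth, odd and $\pi$-periodic,
with $\max|\omega|<\pi/2$ and $\omega'=2\re(1+\eta e^{-2it})^{-1}-2>-1$.

By the Riemann--Lebesgue lemma, $\int_0^rge^{2ikx}\to0$ uniformly in $r$ as
$k\to\infty$. The variation of $\theta-kx$ is bounded uniformly in $k$, so
integration by parts shows that $\int ge^{2i\theta}\to0$ over each of the two
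layers. Thus the continuous function $\Phi(k)=\theta(b)-kb$ satisfies
\[
\Phi(0)=0,\qquad\Phi(k)=(a-b)k+\omega(kd)+o(1),\qquad
kD(k^2)=-R(b)\sin\Phi(k).
\]
For each $m\ge1$ choose $k_m>0$ with $|\Phi(k_m)|=m\pi$. The numbers $k_m^2$
form an almost real subspectrum.

Now let $\beta=d/(a-b)\in(0,1]$, and let $\{\mu_m\}$ be any almost real
subspectrum. For large $m$, $\Phi(\sqrt{\mu_m})$ is a multiple of $\pi$ at
distance less than $\pi$ from $m\pi$, so it equals $m\pi$. With
$t_m=d\sqrt{\mu_m}$ this gives
\[
\pi\delta_m=-\omega(t_m)+o(1),\qquad t_m+\beta\omega(t_m)=m\pi\beta+o(1).
\]
The map $t\mapsto t+\beta\omega(t)$ has positive derivative, is odd, and
commutes with translation by $\pi$. Inverting it, we find
$\delta_m=G(m\pi\beta)+o(1)$ with $G$ continuous, odd and $\pi$-periodic. Such
a $G$ is a uniform limit of sine polynomials, and $\sum_{m\le M}\sin mt$ is
bounded in $M$ for each real $t$. Hence $\sum_{m\le M}\delta_m=o(M)$, and
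partial summation finishes the proof.
\end{proof}

\begin{theorem}\label{mixed}
Let $\rho,\tilde\rho\in\R$, $a=\tilde a\ne b$ and $L=|a-b|$. Suppose that
$\rho=\tilde\rho$ on $(A,b)$, where $0<A\le b$ and $x(A)\le L/2$. Let
$\{\mu_m\}_{m\ge1}$ be common eigenvalues with
$|\mu_m|^{1/2}\le(m+\frac12)\pi/L$ for large $m$. Then $\rho=\tilde\rho$ in
each of the following cases:
\begin{enumerate}
\item[(a)] there is one further common eigenvalue $\mu_0$;
\item[(b)] $x(A)<L/2$;
\item[(c)] both indices are of the form \eqref{W}, $\rho(b)=1$,
$\rho(A-)=\tilde\rho(A-)$, $x(b_1)\le a-b$, and $\{\mu_m\}$ is an almost real
subspectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\tilde x(A)=x(A)$, and we apply Lemma \ref{count}. In case (a), use
the sequence $\{\mu_{m-1}\}_{m\ge1}$, with $\alpha=0$ and $\delta_m=-\frac12$.
In case (b), replace $L$ by the smaller number $2x(A)$; then again $\alpha=0$
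and $\delta_m=-\frac12$ are admissible. In case (c), $\rho-\tilde\rho$ is
$W_2^1$ immediately to the left of $A$ and tends to $0$ there. By the
Cauchy--Schwarz inequality we may take $\alpha=\frac12$, and the lower limit
in Lemma \ref{count} is $0$ by Lemma \ref{phase}.
\end{proof}

\begin{remark}
Theorem \ref{mixed} contains the four cases of \cite[Theorem 6.6]{llwy}. In
cases (1)--(3) there, $\rho$ is known on $[A,b]$, and $\int_A^b\sqrt\rho$ equals
$(a+b)/2$ if $a>b$ and $(3a-b)/2$ if $a<b\le3a$. Both conditions say that
$x(A)=L/2$. Cases (2) and (3) supply a further eigenvalue and fall under (a).
Case (4), $3a<b$, is (b) with $A=b$. Case (1) assumes
$\int_{b_1}^b\sqrt\rho\ge b$, that is, $x(b_1)\le a-b$, and falls under (c).
The equality $\rho(A-)=\tilde\rho(A-)$ is automatic unless there is a jump at
$A$, and the proof in \cite{llwy} also counts such a jump among the known data.

Finally, $0$ is an eigenvalue of every $Q(\rho)$. So if all the $\mu_m$ are
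nonzero, as the product $\prod(1-\lambda/\mu_m)$ in \cite{llwy} presupposes,
then (a) holds with $\mu_0=0$. For such sequences all four cases follow from
Lemma \ref{count} alone, and neither a further nonzero eigenvalue nor the
condition $\rho(b)=1$ is needed.
\end{remark}

\end{document}
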